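\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\LWX}{\mathsf{CLWX}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\half}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cou}[1]{\llbracket #1\rrbracket}
\allowdisplaybreaks

\begin{document}
\title{A short passage from QP-structures of degree 3\\ to $\LWX$ $2$-algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begingroup\renewcommand{\thefootnote}{}
\footnotetext{{\it Keywords}: QP-structure, $\LWX$ $2$-algebroid, Leibniz $2$-algebra,
derived bracket, Lie $3$-algebra}\endgroup

\begin{abstract}
We give a short, self-contained proof of the theorem of Liu and Sheng that a Q-structure on
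$T^*[3]A[1]$ defines a $\LWX$ 2-algebroid. All eight axioms of a Leibniz 2-algebra are read off
from one formula, and this formula is a telescoping sum of Jacobi identities. The same formula
yields the converse. We also obtain a short proof that a $\LWX$ 2-algebroid carries a
Lie 3-algebra.
\end{abstract}
\tableofcontents

\section{Introduction}

We consider two questions about QP-manifolds of degree 3:
\begin{itemize}
\item The master equation is one equation, whereas a Leibniz 2-algebra has eight axioms.
Can the eight be obtained by a single computation?
\item Does that computation also recover the master equation from the axioms?
\end{itemize}
We answer both in the affirmative.

In \cite{Roy}, Roytenberg described Courant algebroids as QP-manifolds of degree 2, using the
derived bracket of \cite{KS}. Q-structures on $T^*[3]A[1]$ were expressed through brackets on
$A$ by Ikeda and Uchino \cite{IU} and by Gr\"utzmann \cite{Gr}; see also \cite[Theorem 4.1]{Cu}.
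In \cite{LS}, Liu and Sheng introduced $\LWX$ 2-algebroids. Their main theorem,
\cite[Theorem 5.1]{LS}, states that every Q-structure $\Theta$ on $T^*[3]A[1]$ makes
$A^*[1]\oplus A$ a $\LWX$ 2-algebroid. The substance of it is that the sections form a Leibniz
2-algebra. Their proof splits the master equation into three equations and extracts the axioms in
turn. This requires expansions of up to five nested brackets, most of which are left to the reader.

Here we neither split the master equation nor expand such brackets case by case. We grade functions
by a weight for which the sections of $A\oplus A^*$ are exactly the functions of weight one.
Bracket $\{\Theta,\Theta\}$ with sections, one at a time. By the Jacobi identity, each section goes
to one of the two copies of $\Theta$ and lowers its weight by one. We stop expanding a term as soon
as one copy has become a section. That section is the inner operation of an axiom, and the other
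copy supplies the outer operation. This stopping rule is the proof of Lemma \ref{lem:key}, which
treats any number of arguments at once.

Formulas of this type are known. In \cite[Theorem 3.4]{Uc}, Uchino showed that the higher derived
brackets of a deformed differential form a strong homotopy Leibniz algebra. This is the closest
general result, and it too would give the Leibniz 2-algebra. Its proof uses coderivations and an
induction with several reindexings of unshuffles. Computing a bracket by inserting one argument at
a time goes back to Kantor \cite{Ka} (see \cite{LP}), and was used for Courant algebroids by Keller
and Waldmann \cite[Section 3]{KW}, who identified the outcome with Balavoine's bracket. We use none
of these results. Our contribution is the telescoping argument, together with the observation that
the weight reduces the Leibniz 2-algebra axioms to it.

Section 2 fixes definitions and signs. Section 3 contains the entire proof of the main theorem
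(Theorem \ref{thm:main}). The last two sections are applications, and Section 3 does not depend on
them. Section 4 proves the converse, which is stated in the introduction of \cite{Sh} and has
counterparts in \cite{IU,Cu}. Section 5 reproves the Lie 3-algebra theorem of
\cite[Section 3.3]{LS}.

\section{Preliminaries}

\subsection{Leibniz 2-algebras and $\LWX$ 2-algebroids}

\begin{defi}[\cite{SL}]\label{def:leib}
A {\bf Leibniz $2$-algebra} is a linear map $\partial:V_{-1}\to V_0$ together with bilinear maps
$\diamond:V_{-i}\times V_{-j}\to V_{-i-j}$, $0\le i+j\le1$, and a trilinear map
$\Omega:V_0\times V_0\times V_0\to V_{-1}$, subject to the following conditions. Write
$K(a,b,c)=a\diamond(b\diamond c)-(a\diamond b)\diamond c-b\diamond(a\diamond c)$.
For $W,X,Y,Z\in V_0$ and $\alpha,\beta\in V_{-1}$,
\[
\begin{array}{llll}
{\rm(a)}&\partial(X\diamond\alpha)=X\diamond\partial\alpha,\qquad&
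{\rm(e_1)}&K(X,Y,\alpha)=\Omega(X,Y,\partial\alpha),\\
{\rm(b)}&\partial(\alpha\diamond X)=\partial\alpha\diamond X,&
{\rm(e_2)}&K(X,\alpha,Y)=\Omega(X,\partial\alpha,Y),\\
{\rm(c)}&\partial\alpha\diamond\beta=\alpha\diamond\partial\beta,&
{\rm(e_3)}&K(\alpha,X,Y)=\Omega(\partial\alpha,X,Y),\\
{\rm(d)}&K(X,Y,Z)=\partial\Omega(X,Y,Z),&&
\end{array}
\]
\begin{align*}
{\rm(f)}\quad 0={}&\Omega(W\diamond X,Y,Z)-\Omega(W,X,Y)\diamond Z
 -\Omega(W,X\diamond Y,Z)+\Omega(X,W\diamond Y,Z)\\
&-W\diamond\Omega(X,Y,Z)+X\diamond\Omega(W,Y,Z)-Y\diamond\Omega(W,X,Z)\\
&+\Omega(W,X,Y\diamond Z)-\Omega(W,Y,X\diamond Z)+\Omega(X,Y,W\diamond Z).
\end{align*}
\end{defi}

\begin{defi}[\cite{LS}]\label{def:clwx}
Let $\cE=E_{-1}\oplus E_0$ be a graded vector bundle over $M$, with a nondegenerate symmetric form
$S$ for which both summands are isotropic. Let $\partial:E_{-1}\to E_0$, $\rho:E_0\to TM$ and
$\Omega:\wedge^3E_0\to E_{-1}$ be bundle maps, and let $\diamond$ be a bilinear operation of degree
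$0$ on $\Gamma(\cE)$ which is skew-symmetric on $\Gamma(E_0)$. Extend $\rho$ by zero to $E_{-1}$, and
define $\cD:C^\infty(M)\to\Gamma(E_{-1})$ by $S(\cD f,X)=\rho(X)f$. These data form a
{\bf $\LWX$ $2$-algebroid} if
\begin{itemize}
\item[\rm(i)] $(\Gamma(E_{-1}),\Gamma(E_0),\partial,\diamond,\Omega)$ satisfies
Definition \ref{def:leib};
\item[\rm(ii)] $e\diamond e=\half\cD S(e,e)$;
\item[\rm(iii)] $S(\partial\alpha,\beta)=S(\alpha,\partial\beta)$;
\item[\rm(iv)] $\rho(e_1)S(e_2,e_3)=S(e_1\diamond e_2,e_3)+S(e_2,e_1\diamond e_3)$;
\item[\rm(v)] $S(\Omega(X,Y,Z),W)=-S(Z,\Omega(X,Y,W))$,
\end{itemize}
for all $e,e_i\in\Gamma(\cE)$, $\alpha,\beta\in\Gamma(E_{-1})$ and $W,X,Y,Z\in\Gamma(E_0)$.
\end{defi}

\subsection{The graded manifold $T^*[3]A[1]$}

Let $A\to M$ be a vector bundle. The graded manifold $\cM=T^*[3]A[1]$ has Darboux coordinates
$(q^i,\xi^a,\xi_a,p_i)$ of degrees $(0,1,2,3)$ and a Poisson bracket of degree $-3$. By the
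{\bf parity} $\bar F$ of a function $F$ we always mean $\deg F-3$ modulo $2$. With
$\iota_F=\{F,\cdot\}$, we have
\begin{equation}\label{eq:jac}
\{F,G\}=-(-1)^{\bar F\bar G}\{G,F\},\qquad
\iota_F\{G,H\}=\{\iota_FG,H\}+(-1)^{\bar F\bar G}\{G,\iota_FH\}.
\end{equation}
A {\bf Q-structure} is a function $\Theta$ of degree $4$ with $\{\Theta,\Theta\}=0$.

From now on $W,X,Y,Z\in\Gamma(A)$, $\alpha,\beta\in\Gamma(A^*)$ and $f\in C^\infty(M)$. These are
functions on $\cM$ of degrees $2$, $1$ and $0$ respectively. Thus $X$, $f$ and $\Theta$ are odd, and
$\alpha$ is even. As in \cite{LS}, the only nonzero bracket among $X,Y,\alpha,\beta,f$ is the pairing
\[
\{X,\alpha\}=-\{\alpha,X\}=\langle X,\alpha\rangle .
\]

The {\bf weight} of a monomial is its degree minus its polynomial degree in the momenta
$(\xi_a,p_i)$. It is independent of the chart, and $(q^i,\xi^a,\xi_a,p_i)$ have weights $(0,1,1,2)$.
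Up to notation, this is the grading of $T^*[2]A[1]$; compare the bidegree of \cite{IU}.
The bracket has weight $-2$. The functions of weight $0$ are $C^\infty(M)$, and those of weight $1$
are the sections of $A\oplus A^*$. So bracketing with a section lowers the weight by one. A function
of degree $4$ is a sum
\[
\Theta=\theta_2+\theta_{13}+\theta_4
\]
of components of weights $2$, $3$ and $4$. They consist, respectively, of the terms $\xi_a\xi_b$,
the terms $p_i\xi^a$ and $\xi^a\xi^b\xi_c$, and the terms $\xi^a\xi^b\xi^c\xi^d$.

\section{From Q-structures to $\LWX$ 2-algebroids}

Let $\Theta$ be any function of degree $4$. On $E_{-1}=A^*$ and $E_0=A$, the operations of
\cite{LS} are $S(X+\alpha,Y+\beta)=\langle X,\beta\rangle+\langle Y,\alpha\rangle$ and
\begin{equation}\label{eq:ops}
\begin{array}{lll}
\partial\alpha=\iota_\alpha\theta_2,&
\rho(X)f=\iota_f\iota_X\theta_{13},&
\Omega(X,Y,Z)=\iota_Z\iota_Y\iota_X\theta_4,\\[1mm]
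X\diamond Y=\iota_Y\iota_X\theta_{13},\quad&
X\diamond\alpha=\iota_\alpha\iota_X\theta_{13},\quad&
\alpha\diamond X=-\iota_X\iota_\alpha\theta_{13}.
\end{array}
\end{equation}

\begin{thm}[{\cite[Theorem 5.1]{LS}}]\label{thm:main}
If $\{\Theta,\Theta\}=0$, then $(A^*[1],A,\partial,\rho,S,\diamond,\Omega)$ is a $\LWX$ $2$-algebroid.
\end{thm}

We prove it with two lemmas, neither of which assumes the master equation. The first is the usual
derived bracket argument, as in \cite{Roy,LS}.

\begin{lem}\label{lem:easy}
The operations \eqref{eq:ops} meet every requirement of Definition \ref{def:clwx} except possibly
{\rm(i)}.
\end{lem}

\begin{proof}
By \eqref{eq:jac}, the operators $\iota_X$ anticommute with one another and with $\iota_f$, the
operators $\iota_\alpha$ commute with one another, and
$\iota_X\iota_\alpha-\iota_\alpha\iota_X=\iota_{\langle X,\alpha\rangle}$.

Hence $X\diamond Y$ and $S(\Omega(X,Y,Z),W)=\iota_W\iota_Z\iota_Y\iota_X\theta_4$ are alternating,
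and $S(\partial\alpha,\beta)=-\iota_\beta\iota_\alpha\theta_2$ is symmetric. This gives (iii) and (v).
Next, $\rho(X)f=-\iota_X\iota_f\theta_{13}$, so $\cD f=-\iota_f\theta_{13}$ and
\[
X\diamond\alpha+\alpha\diamond X=-\iota_{\langle X,\alpha\rangle}\theta_{13}=\cD\langle X,\alpha\rangle,
\]
which gives (ii). The map $\rho$ is a bundle map because $\cD$ is a derivation. The maps $\partial$
and $\Omega$ are bundle maps because $\theta_2$ and $\theta_4$ do not involve the $p_i$.

By isotropy, (iv) has content only when exactly one argument lies in $\Gamma(A^*)$. For $e_1=X$, it
is the derivation $\{\cdot,\iota_X\theta_{13}\}$ of the bracket applied to $\{Y,\alpha\}$. For
$e_1=\alpha$, it says that $S(\alpha\diamond X,Y)=-\iota_Y\iota_X\iota_\alpha\theta_{13}$ is skew in
$X,Y$.
\end{proof}

For a function $F$ and sections $e_1,\dots,e_n$, each of $A$ or of $A^*$, put
\[
m_F(e_1,\dots,e_n)=\text{the weight one part of }\ \iota_{e_n}\cdots\iota_{e_1}F,
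\qquad m=m_\Theta .
\]
For $I=\{i_1<\dots<i_r\}$, write $e_I=(e_{i_1},\dots,e_{i_r})$ and
$\iota_I=\iota_{e_{i_r}}\cdots\iota_{e_{i_1}}$. Let $[k]=\{1,\dots,k\}$. For $I\sqcup J=[k]$, let
\[
\eps(I,J)=\prod_{i\in I}(-1)^{\bar e_i\,(1+\sum_{j\in J,\,j<i}\bar e_j)}
\]
be the Koszul sign of the reordering $(\Theta,e_1,\dots,e_k)\mapsto(e_I,\Theta,e_J)$.

\begin{lem}\label{lem:key}
Let $R=\half\{\Theta,\Theta\}$. Then for every $n\ge1$,
\begin{equation}\label{eq:key}
m_R(e_1,\dots,e_n)=\sum_{k=1}^n\ \sum_{I\sqcup J=[k-1]}\eps(I,J)\,
m\big(e_I,\,m(e_J,e_k),\,e_{k+1},\dots,e_n\big).
\end{equation}
\end{lem}

\begin{proof}
Let $\Theta_I$ be the part of $\iota_I\Theta$ of weight at least $2$, and set
\[
T_k=\half\sum_{I\sqcup J=[k]}\eps(I,J)\{\Theta_J,\Theta_I\}.
\]
Then $T_0=R$, and $T_n$ has no part of weight one. For $I\sqcup J=[k-1]$ we have
$\iota_{e_k}\Theta_J=\Theta_{J\cup k}+m(e_J,e_k)$, and likewise for $I$. The definition of $\eps$ gives
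\begin{gather*}
\eps(I,J\cup k)=\eps(I,J),\qquad
\eps(I\cup k,J)=(-1)^{\bar e_k\bar\Theta_J}\eps(I,J),\\
\eps(J,I)=-(-1)^{\bar\Theta_I\bar\Theta_J}\eps(I,J).
\end{gather*}
Now expand $\iota_{e_k}T_{k-1}$ by \eqref{eq:jac}. By the first two rules, the terms without $m$ add
up to $T_k$. By the third, the two terms containing $m$ have equal sums, as one sees by exchanging
$I$ and $J$. Hence
\[
\iota_{e_k}T_{k-1}-T_k=\sum_{I\sqcup J=[k-1]}\eps(I,J)\{m(e_J,e_k),\Theta_I\}.
\]
Apply $\iota_{e_n}\cdots\iota_{e_{k+1}}$, sum over $k$, and take the part of weight one. The left side
telescopes to $\iota_{[n]}R-T_n$ and gives $m_R(e_1,\dots,e_n)$. On the right we may replace
$\Theta_I$ by $\iota_I\Theta$, since this only adds terms of weight zero. The result is \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $r$ of the $e_i$ are sections of $A^*$, then $m(e_1,\dots,e_n)$ has degree $4-n-r$. A section has
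degree $1$ or $2$, so the only values of $m$ that can be nonzero are
\begin{gather*}
m(\alpha)=\partial\alpha,\qquad m(X,Y)=X\diamond Y,\qquad m(X,Y,Z)=\Omega(X,Y,Z),\\
m(X,\alpha)=X\diamond\alpha,\qquad m(\alpha,X)=-\alpha\diamond X .
\end{gather*}
With these values, \eqref{eq:key} reads
\begin{equation}\label{eq:table}
\begin{aligned}
m_R(X,\alpha)&=\partial(X\diamond\alpha)-X\diamond\partial\alpha,\\
m_R(\alpha,X)&=\partial\alpha\diamond X-\partial(\alpha\diamond X),\\
m_R(\alpha,\beta)&=\partial\alpha\diamond\beta-\alpha\diamond\partial\beta,\\
m_R(X,Y,Z)&=\partial\Omega(X,Y,Z)-K(X,Y,Z),\\
m_R(X,Y,\alpha)&=\Omega(X,Y,\partial\alpha)-K(X,Y,\alpha),\\
m_R(X,\alpha,Y)&=K(X,\alpha,Y)-\Omega(X,\partial\alpha,Y),\\
m_R(\alpha,X,Y)&=\Omega(\partial\alpha,X,Y)-K(\alpha,X,Y),\\
m_R(W,X,Y,Z)&=\text{the right side of (f)}.
\end{aligned}
\end{equation}
No rearrangement is involved. For instance, the ten terms of (f), in the order printed, are those
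with $k=2$ and $I=\emptyset$; with $k=3$ and $I=\emptyset,\{1\},\{2\}$; and with $k=4$ and
$I=\{1\},\{2\},\{3\},\{1,2\},\{1,3\},\{2,3\}$. Since $R=0$, these eight lines are the eight axioms of
Definition \ref{def:leib}. This proves (i), and Lemma \ref{lem:easy} gives the rest.
\end{proof}

\begin{rmk}
The proof of Lemma \ref{lem:key} uses only \eqref{eq:jac} and the weight. It therefore applies to any
Lie superalgebra graded so that the bracket has weight $-2$, and any odd $\Theta$ of weight at least
$2$. The vanishing of the right side of \eqref{eq:key} is the suspended form of the strong homotopy
Leibniz identities \cite{AP,Uc}.
\end{rmk}

\section{From $\LWX$ 2-algebroids to Q-structures}

In any $\LWX$ 2-algebroid, $S$ identifies $E_{-1}$ with $E_0^*$. So we may take $E_0=A$ and
$E_{-1}=A^*$, with the canonical pairing.

\begin{thm}\label{thm:conv}
Every $\LWX$ $2$-algebroid structure on $A^*[1]\oplus A$ with the canonical pairing is given by
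\eqref{eq:ops} for a unique Q-structure $\Theta$ on $T^*[3]A[1]$.
\end{thm}

If $A=0$, there is no nonzero function of degree $4$ and nothing to prove. We assume that $A$ has
positive rank.

\begin{lem}\label{lem:faith}
If all components of $F$ have weight at least $2$ and $m_F=0$, then $F=0$.
\end{lem}

\begin{proof}
Let $G$ have positive weight, and suppose $\iota_eG=0$ for all sections $e$. In a chart, the choices
$e=\xi^a$ and $e=\xi_a$ show that $G$ depends only on $q$ and $p$. The choice $e=q^i\xi^1$ then gives
$\partial G/\partial p_i=0$. As the weight is positive, $G=0$. Apply this $n$ times to the component
of $F$ of weight $n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
By (iii) and (v), $\partial$ and $\Omega$ come from a symmetric tensor $\theta_2$ and a 4-form
$\theta_4$. Axiom (iv) implies $X\diamond fY=f(X\diamond Y)+(\rho(X)f)Y$. Therefore
\[
df=\cD f,\qquad
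d\alpha(X,Y)=\rho(X)\langle Y,\alpha\rangle-\rho(Y)\langle X,\alpha\rangle
-\langle X\diamond Y,\alpha\rangle
\]
defines a derivation $d$ of $\Gamma(\wedge A^*)$ of degree one, that is, a vector field on $A[1]$.
Thus $d=-\{\theta_{13},\cdot\}$ on forms, for a function $\theta_{13}$ of degree $4$ which is linear
in the momenta. Let $\Theta=\theta_2+\theta_{13}+\theta_4$.

The operations \eqref{eq:ops} have the given $\partial$, $\Omega$ and $\cD$, and satisfy
$\alpha\diamond X=-\iota_Xd\alpha$. The given structure satisfies this too, since (ii) and (iv) yield
\[
S(\alpha\diamond X,Y)=\rho(Y)\langle X,\alpha\rangle-S(X\diamond\alpha,Y)=-d\alpha(X,Y).
\]
In both structures, (ii) then determines $X\diamond\alpha$ and (iv) determines $X\diamond Y$. So they
coincide.

Finally, $m_R(e_1,\dots,e_n)$ has degree $5-n-r$, so it vanishes unless $n+r\in\{3,4\}$. These are
exactly the eight cases in \eqref{eq:table}, where it vanishes by (i). Lemma \ref{lem:faith} gives
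$R=0$. Applied to the difference of two solutions, it also gives uniqueness.
\end{proof}

\section{Lie 3-algebras}

Given a $\LWX$ 2-algebroid, place $\Gamma(A)$, $\Gamma(A^*)$ and $C^\infty(M)$ in degrees
$|X|=0$, $|\alpha|=-1$ and $|f|=-2$, and call their sum $\fn$. Let
$\Cou{e_1,e_2}=\half(e_1\diamond e_2-e_2\diamond e_1)$. A Lie 3-algebra on $\fn$ is a family of graded
skew-symmetric maps $l_k$ of degree $2-k$ such that
\[
\sum_{i+j=n+1}(-1)^{i(j-1)}\sum_\sigma\chi(\sigma)\,
l_j\big(l_i(x_{\sigma(1)},\dots,x_{\sigma(i)}),x_{\sigma(i+1)},\dots,x_{\sigma(n)}\big)=0 .
\]
Here $\sigma$ runs over the $(i,n-i)$-unshuffles, and $\chi(\sigma)$ is the signature times the
Koszul sign.

\begin{thm}[{\cite[Section 3.3]{LS}}]\label{thm:lie3}
The following brackets, with all those not related to them by skew-symmetry equal to zero, make
$\fn$ a Lie $3$-algebra:
\begin{gather*}
l_1(f)=\cD f,\qquad l_1(\alpha)=\partial\alpha,\\
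l_2(X,Y)=\Cou{X,Y},\qquad l_2(X,\alpha)=\Cou{X,\alpha},\qquad l_2(X,f)=\half\rho(X)f,\\
l_3(X,Y,Z)=\Omega(X,Y,Z),\qquad l_4(X,Y,Z,W)=S(\Omega(X,Y,Z),W),\\
l_3(X,Y,\alpha)=-\tfrac16\big(S(X,\Cou{Y,\alpha})+S(\alpha,\Cou{X,Y})+S(Y,\Cou{\alpha,X})\big).
\end{gather*}
\end{thm}

The proof in \cite{LS} checks the identities one at a time, and Dehling \cite{De} treats them through
weak Lie 3-algebras. We use instead that $\fn$, the space of functions of weight at most one, is a
Heisenberg algebra: $\{\fn,\fn\}$ is central in $\fn$. The construction below is an instance of
Bandiera's nonabelian higher derived brackets \cite{Ba}, and in this case it has a short direct proof.

We recall the standard description of $L_\infty$-structures as homological vector fields
(see \cite{Vo}). Put
$\lambda_k(x_1,\dots,x_k)=(-1)^{\sum_i(k-i)|x_i|}\,l_k(x_1,\dots,x_k)$. These maps are odd, and graded
symmetric for the parities $\bar x$. For a Grassmann algebra $\Lambda$ and an even element
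$v\in\Lambda\otimes\fn$, let $V(v)=\sum_k\frac1{k!}\lambda_k(v,\dots,v)$. The $\lambda_k$ are recovered
from $V$ by polarization. The identities above hold if and only if
\begin{equation}\label{eq:hom}
V(v+\tau V(v))=V(v)
\end{equation}
for all $\Lambda$ and $v$, where $\tau$ is an additional odd generator.

\begin{proof}[Proof of Theorem \ref{thm:lie3}]
Let $\Theta$ be given by Theorem \ref{thm:conv}. For even $v$, the operator $\iota_v$ is a derivation
of the bracket that lowers the weight, so $\exp(-\iota_v)$ is an automorphism. Write
\[
-\exp(-\iota_v)\Theta=a+b,\qquad\text{and define}\qquad V(v)=a+\half\{v,a\},
\]
where $a$ has weight at most $1$ and $b$ has weight at least $2$. Both $a$ and $b$ are odd.

We first prove \eqref{eq:hom}. Let $v'=v+\tau V(v)=v+\tau a+\half\{v,\tau a\}$. Since $\{v,\tau a\}$ is
central in $\fn$, we have $\exp(-\iota_{v'})=\exp(-\iota_{\tau a})\exp(-\iota_v)$. Hence
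\[
a'+b'=a+b-\tau\{a,a+b\}.
\]
The master equation gives $\{a+b,a+b\}=0$, that is, $\{a,a+b\}=\half\{a,a\}-\half\{b,b\}$. As
$\{b,b\}$ has weight at least $2$, we get $a'=a-\half\tau\{a,a\}$. Therefore
\[
V(v')=a-\half\tau\{a,a\}+\half\{v+\tau a,a\}=V(v).
\]

It remains to identify the brackets. Write $F\cdot u=\{F,u\}$, with products read from the left, and
write $v=e+f$ with $e$ of weight $1$ and $f$ of weight $0$. The operators $\cdot\,e$ and $\cdot\,f$
commute, and $\theta_2\cdot f=\theta_4\cdot f=0$. So
\begin{align*}
-a={}&\theta_2\cdot e+\theta_{13}\cdot f+\half\theta_{13}\cdot e^2+\tfrac16\theta_4\cdot e^3\\
&+\half\theta_2\cdot e^2+\theta_{13}\cdot e\cdot f+\tfrac16\theta_{13}\cdot e^3
+\tfrac1{24}\theta_4\cdot e^4,
\end{align*}
where the first line has weight $1$ and the second has weight $0$. From $V(v)=a-\half a\cdot e$ we get
\begin{align*}
\lambda_1(v)&=-\theta_2\cdot e-\theta_{13}\cdot f,&
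\lambda_2(v,v)&=-\theta_{13}\cdot e^2-\theta_{13}\cdot e\cdot f,\\
\lambda_3(v,v,v)&=-\theta_4\cdot e^3-\half\{\lambda_2(e,e),e\},&
\lambda_4(v,v,v,v)&=\theta_4\cdot e^4 .
\end{align*}
By the skew-symmetry in \eqref{eq:jac}, the operations \eqref{eq:ops} can be written as
\begin{gather*}
\partial\alpha=-\theta_2\cdot\alpha,\qquad \cD f=-\theta_{13}\cdot f,\qquad
\rho(X)f=-\theta_{13}\cdot X\cdot f,\qquad \Omega(X,Y,Z)=-\theta_4\cdot X\cdot Y\cdot Z,\\
X\diamond Y=-\theta_{13}\cdot X\cdot Y,\qquad X\diamond\alpha=-\theta_{13}\cdot X\cdot\alpha,\qquad
\alpha\diamond X=\theta_{13}\cdot\alpha\cdot X .
\end{gather*}
Polarizing, we obtain the stated values for $\lambda_1$, $\lambda_2$ and $\lambda_3(X,Y,Z)$, and
\begin{align*}
\lambda_3(X,Y,\alpha)&=-\tfrac16\big(\{\Cou{X,Y},\alpha\}+\{\Cou{X,\alpha},Y\}
-\{\Cou{Y,\alpha},X\}\big),\\
\lambda_4(X,Y,Z,W)&=-\{\Omega(X,Y,Z),W\}.
\end{align*}
These are also the stated values, because $\{X,\alpha\}=S(X,\alpha)=-\{\alpha,X\}$. On all the listed
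arguments $l_k=\lambda_k$, since only the last argument can have nonzero degree. Finally,
$\lambda_2(\alpha,\beta)=0$ because it has weight one and degree zero as a function on $\cM$. The
remaining brackets vanish for degree reasons.
\end{proof}

\end{document}
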